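\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{Forests in Graphings: Feasibility, Extremality, Decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cycle matroid of a graphing, which Lov\'asz introduced as a limit of cycle matroids of bounded-degree graphs.
We show that every extreme point of its independence polytope is the indicator of a hyperfinite forest.
In particular, all extreme points of the base polytope are exposed, which answers a question of B\'erczi, Borb\'enyi, Lov\'asz and T\'oth.
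We then prove an exact measurable version of Nash-Williams' theorem.
A graphing that satisfies Nash-Williams' inequalities and has a measurable orientation with outdegrees at most $k$ splits into $k$ hyperfinite forests, provided that a mild isoperimetric condition holds.
As an application, every infinite unimodular vertex-transitive graph of degree $2k$ that is not two-ended splits, as a factor of iid, into $k$ spanning forests with infinite trees.
Earlier exact decompositions required strengthened rank inequalities.
\end{abstract}

\section{Introduction}

Forests are the basic example of independence in combinatorics, and two classical theorems describe them in a finite graph.
By \citet{edmonds70}, the vertices of the polytope defined by the rank inequalities are exactly the forests.
By \citet{nw64}, the edges split into $k$ forests whenever every nonempty vertex set $S$ spans at most $k(|S|-1)$ edges.

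Both statements can be formulated for graphings, the measure-preserving graphs that represent limits of bounded-degree graphs.
\citet{lovasz24} defined the rank function of a graphing and observed that hyperfinite forests give points of the associated polytope.
He expected the polytope to have further extreme points.
\citet{bblt} proved that the \emph{exposed} points are exactly the hyperfinite forests, and asked whether every extreme point of the base polytope is exposed (their Question~1.4).
\citet{bis} record the question as open.

There are good reasons to doubt that the finite theorems survive.
On the graph of an irrational rotation, the constant $1/2$ is the only measurable fractional perfect matching, so the matching polytope has a fractional extreme point.
For forests, three difficulties have to be overcome.

\textit{Feasibility.}
The polytope is defined by one inequality for each Borel set of edges.
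In this form it is hard to see which modifications of a feasible point remain feasible.

\textit{Extremality.}
In a finite graph, one perturbs a fractional point at two edges that no binding constraint separates.
In a graphing, constraints can come arbitrarily close to binding without any of them binding.
Moreover, a perturbation at two edges is null.
It must be repeated on a set of positive measure, and a single constraint is then exposed to arbitrarily many repetitions.

\textit{Decomposability.}
Augmenting paths leave a smaller and smaller set of edges uncovered, but they may recolor the same edge infinitely often.
Measure expansion prevents this by keeping the paths short.
In a hyperfinite graphing of degree $2k$, there is no such expansion and no edge to spare.

The first step of the paper is a local test for feasibility.
A point is feasible exactly when it has a fractional orientation under which at least one unit flows out of every finite set of vertices.

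The second step answers the question above: in every graphing, every extreme point is a hyperfinite forest.
The outflow test handles the repeated perturbations, because changing all flows by a small \emph{factor} cannot violate a constraint whose slack is bounded below.
The remaining constraints are almost binding, and we choose perturbations that leave them exactly unchanged.
It follows that every feasible point is an exact mixture of Borel forests.

The third step is an exact decomposition theorem.
An integral orientation gives each uncovered edge a nearby tree that has room for it, and this confines the augmenting path to that tree.
An isoperimetric inequality for finite sets then makes the path much shorter than the size of the tree.
Boundaries of order $\log^{1+\gamma}|S|$, for any $\gamma>0$, are enough.
This covers all unimodular vertex-transitive graphs of even degree that are infinite and not two-ended.

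\subsection{Relation to literature}

\textit{Feasibility.}
Our test combines measurable forms of the orientation theorem of \citet{hakimi} and of the cut description of arborescences due to \citet{edmonds67}.
Its proof is a routine separation argument, included because the rest of the paper depends on it.

\textit{Extremality.}
The closest paper is \citet{bblt}, whose description of exposed points we extend to extreme points.
\citet{bis} develop a general theory of measurable matroids and show that an extreme point of the base polytope need not be a basis in that generality.
Our theorem therefore cannot follow from the matroid axioms alone.
\citet{bks} analyze the extreme fractional perfect matchings of hyperfinite graphings, which can be fractional.
The device of repeating a finite perturbation on a sparse Borel set is familiar from that setting, and we combine it with the standard uncrossing of submodular constraints.

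\textit{Decomposability.}
\citet{bis} characterize \emph{approximate} coverings and packings by hyperfinite forests.
They obtain exact ones under strengthened rank inequalities, through an expansion criterion that generalizes the matching theorem of \citet{ln}.
We assume no expansion at the level of measures.
Our augmenting paths are those of \citet{edmonds65}.
The idea of bounding their length by the growth of the search appears in \citet{hsv}, where spare colors make the growth exponential.
Passing to a limit through short paths and the Borel--Cantelli lemma follows \citet{ln} and \citet{el}.
The orientations needed in our applications come from \citet{bks} and \citet{bht}.

\subsection{Structure of the paper}

Section~\ref{sec:setting} defines the polytopes, Section~\ref{sec:example} works through the square lattice, and Section~\ref{sec:prelim} lists the standard tools.
Section~\ref{sec:feas} gives the feasibility test (Proposition~\ref{prop:feas}).
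Section~\ref{sec:ext} determines the extreme points (Theorem~\ref{thm:ext}).
Section~\ref{sec:dec} states the decomposition theorem and applies it to regular graphs (Theorems~\ref{thm:dec} and~\ref{thm:reg}).
Section~\ref{sec:final} says what remains open.
All proofs are in Appendix~\ref{sec:app}.

\section{Setting}\label{sec:setting}

A \textbf{graphing} $G=(V,\mu,E)$ is a Borel graph on a standard probability space, with degrees at most some $D<\infty$, such that
\[
\int_A\deg_B\,d\mu=\int_B\deg_A\,d\mu
\qquad\text{for all Borel }A,B\subseteq V.
\]
Here $\deg_B(u)$ counts the neighbors of $u$ in $B$.
The measure of a Borel set $X\subseteq E$ is $\eta(X)=\frac12\int\deg_X d\mu$, where $\deg_X(u)$ counts the edges of $X$ at $u$.
The \textbf{rank} of $X$ is
\[
\rho(X)=\int_V\Big(1-\frac1{|X_u|}\Big)d\mu(u),
\]
where $X_u$ is the vertex set of the component of $u$ in $(V,X)$ and $1/\infty=0$.

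Since $\rho\le\eta$, every measure bounded by $\rho$ has a density with values in $[0,1]$.
The \textbf{independence polytope} and the \textbf{base polytope} are therefore
\begin{align*}
\mathcal P&=\Big\{x:E\to[0,1]\ :\ \int_Xx\,d\eta\le\rho(X)\text{ for all Borel }X\subseteq E\Big\},\\
\mathcal B&=\Big\{x\in\mathcal P\ :\ \int_Ex\,d\eta=\rho(E)\Big\},
\end{align*}
where functions are Borel and are identified when they agree almost everywhere.
These are the sets $\mathsf{mm}_+(\rho)$ and $\mathsf{bmm}_+(\rho)$ of \citet{bblt}.
We call the points of $\mathcal P$ \textbf{feasible}.

A Borel set of edges is \textbf{hyperfinite} if deleting subsets of arbitrarily small measure leaves only finite components.
A \textbf{forest} is a Borel acyclic set of edges.
It is \textbf{essentially spanning} if it spans each finite component of $G$ and has only infinite trees in the infinite ones.

For $S\subseteq V$, let $E[S]$ be the set of edges inside $S$, and let $\partial S$ be the set of edges with exactly one end in $S$.
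For a finite set $A$ of edges, write $x(A)=\sum_{e\in A}x(e)$.
Finite sets of vertices or edges are always taken inside one component of $G$, and finite vertex sets are nonempty.
We discard null unions of components without comment.

\section{Illustrative example}\label{sec:example}

Let every component of $G$ be a square lattice.
We do not assume that horizontal and vertical edges can be told apart measurably.
Consider $x\equiv1/2$, which satisfies
\[
x(E[S])=|S|-\tfrac14|\partial S|\le|S|-1
\]
for every finite $S$.

To see why $x$ is not extreme, choose a Borel set of vertices of positive measure whose members are at distance at least three from one another.
At each chosen vertex, raise $x$ by $\varepsilon$ on one incident edge and lower it by $\varepsilon$ on another.
A large set $S$ contains many chosen vertices, but the two changes cancel unless the vertex has a neighbor outside $S$.
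Hence $x(E[S])$ moves by at most $\varepsilon|\partial S|$.
When $|S|\ge2$ we have $|\partial S|\ge6$, so the slack $\frac14|\partial S|-1$ is at least $\frac1{12}|\partial S|$.
Both signs of the perturbation are therefore allowed for $\varepsilon=1/12$.
In a general graphing, outflow will play the role of $\frac14|\partial S|$.

Next, suppose that we want to split $E$ into two forests.
Orient the edges so that each vertex has two outgoing edges, and give those two edges different colors.
This leaves no edge uncovered, but it may create monochromatic cycles.
We shall see that a cycle attached to a tree with $n$ vertices can be repaired by recoloring $O(\sqrt n)$ edges.
Trees of that size have density $O(1/n)$, so the total cost over the scales $n=1,2,4,\dots$ is finite.

\section{Preliminaries and simplifications}\label{sec:prelim}

We use three standard tools; see \citet{lovasz12} for background.

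First, the \textbf{mass transport principle} says that a nonnegative Borel rule for sending mass between vertices or edges of the same component has equal total mass sent and received.
We often use the following consequence.
\begin{itemize}
\item[(M)] Let $w:V\to[0,\infty)$ and $X\subseteq E$ be Borel.
Almost every component of $(V,X)$ on which $w$ has a finite positive sum is finite.
\end{itemize}
Indeed, let each vertex of such a component distribute one unit over the component in proportion to $w$.
If the component is infinite, some vertex receives infinite mass.

Second, a Borel graph with degrees at most $\Delta$ has a Borel proper coloring with $\Delta+1$ colors \citep{kst}.
Choices among countably many finite objects in a component can be made in a Borel way, by the Lusin--Novikov theorem.

Third, we use the following result of \citet[Theorem~1.3 and Section~2.2]{bblt}.
\begin{itemize}
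\item[(H)] A Borel set $F\subseteq E$ is a hyperfinite forest if and only if $\rho(F)=\eta(F)$.
In that case $\one_F\in\mathcal P$, and almost every tree of $F$ has at most two ends.
The forest is essentially spanning if and only if $\eta(F)=\rho(E)$.
\end{itemize}

\section{Feasibility}\label{sec:feas}

Add a symbol $*$ that is not a vertex.
The \textbf{arcs} with tail $u$ are the pairs $(u,v)$ with $uv\in E$, together with $(u,*)$.

\begin{definition}
A \textbf{fractional orientation} is a Borel function $f\ge0$ on arcs whose values on the arcs with any given tail sum to one.
It \textbf{induces} the function $x(uv)=f(u,v)+f(v,u)$.
\end{definition}

Let $\out_f(S)$ be the total weight of the arcs with tail in $S$ and head outside $S$, including those with head $*$.
Summing over the tails in a finite set $S$ gives
\begin{equation}\label{eq:out}
\out_f(S)=|S|-x(E[S]).
\end{equation}

\begin{proposition}\label{prop:feas}
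A function $x$ is feasible if and only if it is induced by a fractional orientation $f$ such that $\out_f(S)\ge1$ for every finite $S$.
\end{proposition}

The proposition separates two kinds of constraints.
The existence of $f$ accounts for sets of edges with infinite components, and the outflow inequalities account for those with finite components.
In the square lattice, one can take $f=1/4$ on every arc between vertices.

\section{Extremality}\label{sec:ext}

\subsection{Extreme points}

Recall that a point of a convex set is \textbf{exposed} if it is the unique maximizer of a continuous linear functional.
Exposed points are always extreme.
For cycle matroids of graphings, the converse holds as well.

\begin{theorem}\label{thm:ext}
Let $G$ be any graphing.
The extreme points of $\mathcal P$ are exactly the indicators of hyperfinite forests.
The extreme points of $\mathcal B$ are exactly the indicators of hyperfinite essentially spanning forests.
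All of these points are exposed.
\end{theorem}

No amenability is assumed: $G$ itself need not be hyperfinite.

The proof starts from a feasible $x$ and an edge $e$ with $0<x(e)<1$.
If $e$ lies in finite sets of arbitrarily small slack, uncrossing produces a second edge that no set of small slack separates from $e$.
Otherwise, mass transport produces a finite set that has $e$ as one of several exits.
In both cases we obtain a finite modification of the orientation that changes $x(e)$, can be made in either direction, and does not affect sets of small slack.
We then perform such modifications at a sparse set of edges of positive measure.
Every arc keeps a fraction close to one of its weight, so sets of larger slack remain feasible however many modifications they meet.

\subsection{Mixtures of forests}

Combining Theorem~\ref{thm:ext} with Choquet's theorem gives an exact representation of every feasible point.

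\begin{corollary}\label{cor:mix}
A function $x$ is feasible if and only if there is a probability measure $\nu$ on hyperfinite forests such that
\[
\int_Xx\,d\eta=\int\eta(F\cap X)\,d\nu(F)\qquad\text{for all Borel }X\subseteq E.
\]
If $x\in\mathcal B$, then $\nu$-almost every $F$ is essentially spanning.
\end{corollary}

Each $F$ in this mixture is a Borel subset of the original graphing.
Taking $x\equiv1/\alpha$ gives a fractional Nash-Williams theorem with no loss.
For real $\alpha\ge1$, the inequality $\eta\le\alpha\rho$ holds if and only if some random hyperfinite forest covers the edges uniformly with probability $1/\alpha$.

\section{Decomposability}\label{sec:dec}

We now ask when a mixture can be replaced by a partition into $k$ forests.
Define the \textbf{surplus} of a finite set $S$ by
\[
s(S)=k|S|-|E[S]|.
\]
By Proposition~\ref{prop:feas}, the necessary condition $\eta\le k\rho$ has two parts.
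One is Nash-Williams' inequality $s(S)\ge k$.
The other is that the edges can be oriented fractionally with outdegrees at most $k$.

\subsection{Main result}

Call a function $\varphi:\mathbb N\to(0,\infty)$ \textbf{admissible} if it is nondecreasing and
\[
\sum_{m\ge1}\frac1{m\,\varphi(m)}<\infty.
\]
For instance, $c\log^{1+\gamma}(m+1)$ is admissible for all $c,\gamma>0$.

\begin{theorem}\label{thm:dec}
Let $G$ be a graphing and $k\ge1$ an integer. Suppose that
\begin{itemize}
\item[(A)] $s(S)\ge k$ for every finite $S$;
\item[(B)] $G$ has a Borel orientation with all outdegrees at most $k$;
\item[(C)] for some admissible $\varphi$, every finite connected $S$ satisfies $s(S)\ge\varphi(|S|)$.
\end{itemize}
Then $E$ is, up to a null set, the disjoint union of $k$ hyperfinite forests.
\end{theorem}

Condition (A) is necessary.
Condition (B) is necessary for a partition into forests whose trees have at most one end, since such trees can be oriented toward a root or toward their end.
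Condition (C) allows the surplus to be a vanishing fraction of $|S|$, so it is compatible with hyperfiniteness and with the equality $\eta(E)=k\rho(E)$.
Under (C), the theorem reduces decomposition into forests to a measurable matching problem, namely matching each edge to one of its ends.

\subsection{Application to regular graphs}

In a $2k$-regular graph, $s(S)=|\partial S|/2$, and Condition (B) asks for a balanced orientation.
A partition of the edges of a transitive graph is a \textbf{factor of iid} if it is an automorphism-equivariant measurable function of independent uniform labels on the vertices.

\begin{theorem}\label{thm:reg}
\leavevmode
\begin{itemize}
\item[(i)] Let $G$ be a hyperfinite $2k$-regular graphing with one-ended components.
Suppose that $|\partial S|\ge\max\{2k,\varphi(|S|)\}$ for an admissible $\varphi$ and all finite $S$.
Then $E$ splits into $k$ hyperfinite essentially spanning forests.
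\item[(ii)] Let $\Gamma$ be an infinite connected unimodular vertex-transitive graph of degree $2k$ that is not two-ended.
Then its edges have a factor of iid partition into $k$ forests, in each of which every vertex lies in an infinite tree with at most two ends.
\end{itemize}
\end{theorem}

The number $k$ is optimal both for covering and for packing.
Indeed, $\eta(E)=k$, every hyperfinite forest has measure at most one, and the essentially spanning ones have measure exactly one.
Part (ii) includes every Cayley graph of even degree of an infinite group that is not virtually cyclic.

\subsection{Methodology behind Theorem~\ref{thm:dec}}

We maintain $k$ disjoint forests with finite trees.
Every uncovered edge is assigned its own tree, called its home, which contains one of its ends.
Condition (B) supplies the initial assignment, with all forests empty.

To cover an edge, we search for an augmenting path inside its home.
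A search that has reached a set $S$ adds at least $s(S)/k^2$ vertices in that step, so Condition (C) makes the path short.
The path joins two trees of another color inside the home.
One of those trees then has a redundant connection to its root, and we hand that connection to the home.
Comparing distances to the roots lets us do this at many homes at once without creating cycles.

When the uncovered edges have measure about $\varepsilon$, a typical home has $O(1/\varepsilon)$ vertices.
The total measure of all recolorings is therefore at most a constant plus a multiple of $\sum_m1/(m\varphi(m))$.

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:ext} holds for all graphings, whereas Theorem~\ref{thm:dec} has hypotheses that we have not shown to be necessary.
We do not know whether Condition (A) alone suffices for hyperfinite graphings.
The obstacle for our method is a long narrow strip, along which the search grows only linearly and the sum of the costs diverges logarithmically.
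This is why Theorem~\ref{thm:reg} omits two-ended graphs.

We also do not claim that the forests in Theorem~\ref{thm:reg} are connected.
In the amenable one-ended case, a single connected spanning tree exists as a factor of iid \citep{timar}.
It would be interesting to know whether all $k$ forests can be made connected at once.

\appendix
\section{Appendix}\label{sec:app}

\subsection{Feasibility}

\begin{proof}[Proof of Proposition~\ref{prop:feas}]
Suppose that $f$ induces $x$ and that all outflows are at least one.
By \eqref{eq:out}, $x(E[S])\le|S|-1$ for all finite $S$; in particular $x\le1$.
Let $X\subseteq E$ be Borel, and let $W$ be the union of the infinite components of $(V,X)$.
Spread the $x$-weight of each finite component evenly over its vertices, and send the weight of each edge of $X$ inside $W$ to its ends according to $f$.
Mass transport gives
\[
\int_Xx\,d\eta\le\int_{V\setminus W}\frac{|X_u|-1}{|X_u|}\,d\mu(u)+\mu(W)=\rho(X).
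\]

Conversely, let $x$ be feasible.
Suppose that the components containing a finite set with $x(E[S])>|S|-1$ are not null.
Such sets can be taken connected and of one fixed size.
Each of them then meets boundedly many others, so a Borel coloring yields a Borel family of disjoint such sets covering positive measure.
The union $X$ of their edge sets satisfies $\int_Xx\,d\eta>\rho(X)$, a contradiction.
By \eqref{eq:out}, it remains to find any fractional orientation inducing $x$.

Consider all Borel splittings $x(uv)=f(u,v)+f(v,u)$ into nonnegative parts, and put $d_f(u)=\sum_{v\in V}f(u,v)$.
The functions $d_f$ form a weakly compact convex subset of $L^2(\mu)$.
If none of them is at most one almost everywhere, separation from the closed convex set $\{d:d\le1\}$ gives $w\in L^2(\mu)$ with $w\ge0$ and
\[
\min_f\int w\,d_f\,d\mu>\int w\,d\mu.
\]
The minimum is attained by giving all of $x(uv)$ to an end with the smaller value of $w$.
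Since $\rho(E[W])\le\mu(W)$ for Borel $W$, it equals
\[
\int_Ex(uv)\min\{w(u),w(v)\}\,d\eta
=\int_0^\infty\!\!\int_{E[\{w>t\}]}x\,d\eta\,dt
\le\int_0^\infty\mu(w>t)\,dt=\int w\,d\mu.
\]
This is a contradiction.
Choose $f$ with $d_f\le1$ and set $f(u,*)=1-d_f(u)$.
\end{proof}

\subsection{Extremality}

\subsubsection{Preliminaries}

Fix a feasible $x$ and an orientation $f$ as in Proposition~\ref{prop:feas}.
Let $E_+=\{x>0\}$, and call an arc \textbf{positive} if $f$ is positive on it.
For a finite vertex set $S$ and a finite set $A\subseteq E_+$, define the slacks
\[
\tau(S)=\out_f(S)-1=|S|-1-x(E[S]),\qquad \sigma(A)=r(A)-x(A),
\]
where $r(A)$ is the size of a spanning forest of $A$.
Both are nonnegative.
Since $r$ is submodular, the slack $\sigma$ of a finite union or intersection is at most the sum of the slacks.
The definitions also give
\begin{equation}\label{eq:compare}
\sigma(E_+\cap E[S])\le\tau(S)\ \text{ for all }S,
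\qquad
\tau(S)\le\sigma(A)\ \text{ if $S$ is a component of $A$}.
\end{equation}

An edge $e\in E_+$ is \textbf{pinned} if $\inf\{\sigma(A):e\in A\}=0$, and \textbf{loose} otherwise.
Both sets of edges are Borel.
By \eqref{eq:compare}, a given loose edge lies outside $E[S]$ whenever $\tau(S)$ is small enough.

A \textbf{move} is a finitely supported integer-valued function $g$ on arcs that sums to zero over the arcs with any given tail and is negative only on positive arcs.
It induces the function $uv\mapsto g(u,v)+g(v,u)$ on edges.

\begin{lemma}[Moves along walks]\label{lm:moves}
Let $e\in E_+$.
\begin{itemize}
\item[(a)] The function $-\one_e$ is induced by a move.
\item[(b)] Suppose that a walk along positive arcs starts at an end of $e$.
If its last arc is an orientation of an edge $e'$, then $\one_e-\one_{e'}$ is induced by a move.
If its last arc has head $*$, then $\one_e$ is induced by a move.
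\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a positive orientation $(u,v)$ of $e$ and let $g=\one_{(u,*)}-\one_{(u,v)}$.
For (b), let the walk be $u_0,\dots,u_\ell$, write $e=u_0v$, and let
\[
g=\one_{(u_0,v)}-\sum_{j=1}^{\ell}\one_{(u_{j-1},u_j)}+\sum_{j=1}^{\ell-1}\one_{(u_j,u_{j-1})}.\qedhere
\]
\end{proof}

\begin{lemma}[Pinned edges have partners]\label{lm:partner}
Let $e$ be pinned, with $x(e)<1$.
There are an edge $e'\in E_+\setminus\{e\}$ and $\delta>0$ such that every finite $A\subseteq E_+$ with $\sigma(A)<\delta$ contains both of $e,e'$ or neither.
\end{lemma}

\begin{proof}
Put $\Delta(a,b)=\inf\{\sigma(A):a\in A,\ b\notin A\}$.
If the lemma fails, then every $e'\in E_+\setminus\{e\}$ in the component of $e$ satisfies $\Delta(e,e')=0$ or $\Delta(e',e)=0$.
Let $\varepsilon=\frac13\min\{x(e),1-x(e)\}$, and choose $A_0\ni e$ with $\sigma(A_0)<\varepsilon$.

For each $e'\in A_0\setminus\{e\}$ with $\Delta(e,e')=0$, choose a set of slack below $\varepsilon/|A_0|$ that contains $e$ and omits $e'$.
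Intersecting these sets with $A_0$ gives a set $A\ni e$ with $\sigma(A)<2\varepsilon$.

Every $e'\in A\setminus\{e\}$ now satisfies $\Delta(e',e)=0$.
Choose for each of them a set of slack below $\varepsilon/|A|$ that contains $e'$ and omits $e$, and let $A'$ be the union of these sets.
Then $\sigma(A')<\varepsilon$ and $A\cap A'=A\setminus\{e\}$, so $\sigma(A\setminus\{e\})<3\varepsilon$.

Thus $|\sigma(A)-\sigma(A\setminus\{e\})|<3\varepsilon$.
But deleting $e$ lowers $r$ by zero or one, so this difference equals $x(e)$ or $1-x(e)$, a contradiction.
\end{proof}

\begin{lemma}[Two-sided perturbations]\label{lm:two}
For almost every edge $e$ with $0<x(e)<1$, there are a function $h$ on edges and $\delta>0$ such that $h(e)=1$, both $h$ and $-h$ are induced by moves, and $h(E[S])=0$ whenever $\tau(S)<\delta$.
\end{lemma}

\begin{proof}
\textit{Case 1: $e$ is pinned.}
Take $e'$ and $\delta$ from Lemma~\ref{lm:partner}, and let $h=\one_e-\one_{e'}$.
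By \eqref{eq:compare}, $h(E[S])=0$ whenever $\tau(S)<\delta$.

Let $R$ consist of the ends of $e$ and all vertices reachable from them along positive arcs.
Since $e$ is pinned, \eqref{eq:compare} gives a finite $S$ with $e\in E[S]$ and $\tau(S)<\delta$.
Every positive arc leaving $S\cap R$ also leaves $S$, so $\tau(S\cap R)\le\tau(S)<\delta$.
As $e\in E[S\cap R]$, we get $e'\in E[S\cap R]$.
Both ends of $e'$ are therefore in $R$, and one of its orientations is positive.
By Lemma~\ref{lm:moves}, $h$ is induced by a move.
The edge $e'$ is also pinned, so the same argument with the roles exchanged applies to $-h$.

\textit{Case 2: $e$ is loose.}
Let $(u,v)$ be a positive orientation of $e$, and let $K$ be the component of $u$ in the graph of pinned edges.
Let $O$ be the set of positive arcs with tail in $K$ that either have head $*$ or orient a loose edge.
Note that $(u,v)\in O$.

We first show that $O$ has total weight $f(O)\le1$.
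Every finite $Y\subseteq K$ lies in finite sets $S$ with arbitrarily small $\tau(S)$.
This is clear if $K=\{u\}$.
Otherwise, cover $Y$ by a finite connected set of pinned edges, enclose each of these edges in a set of very small slack, and apply \eqref{eq:compare} to the union.
Now let $O'\subseteq O$ be finite, and let $Y$ be its set of tails.
If $\tau(S)$ is small enough, no loose edge underlying $O'$ lies in $E[S]$, so all arcs of $O'$ leave $S$.
Hence $f(O')\le1+\tau(S)$, and the claim follows by letting $\tau(S)\to0$.

Thus $0<f(O)\le1$.
Apply (M) to the graph of pinned edges, with $w(z)$ the weight of the arcs with tail $z$ that have head $*$ or orient a loose edge.
It shows that $K$ is finite for almost every $e$.

For $z\in K$, let $R_z\subseteq K$ be the set of vertices reachable from $z$, including $z$, along positive arcs of pinned edges.
Every positive arc leaving $R_z$ belongs to $O$, and $\out_f(R_z)\ge1$.
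It follows that $f(O)=1$ and that every arc of $O$ has its tail in $R_z$.
In other words, every arc of $O$ ends some walk along positive arcs that starts at $z$.

Since $x(e)<1$, some arc $a\in O$ is not an orientation of $e$.
If $a$ has head $*$, let $h=\one_e$.
Otherwise $a$ orients a loose edge $e'\ne e$, and we let $h=\one_e-\one_{e'}$.
In both cases Lemma~\ref{lm:moves} shows that $h$ and $-h$ are induced by moves.
Finally, $h$ is supported on at most two loose edges, so $h(E[S])=0$ when $\tau(S)$ is small enough.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:ext}}

\begin{proof}
Let $x$ be feasible, and suppose that $\{0<x<1\}$ has positive measure.
We show that $x$ is not extreme.

For an integer $n\ge1$, let $Z_n$ be the Borel set of edges $e$ for which Lemma~\ref{lm:two} holds with $\delta=1/n$ and with moves $g_e^\pm$ inducing $\pm h_e$ such that
\begin{itemize}
\item $g_e^\pm\ge-nf$ on every arc;
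\item $g_e^\pm$ vanishes on arcs whose tail is at distance more than $n$ from $e$.
\end{itemize}
The sets $Z_n$ cover almost all of $\{0<x<1\}$, so one of them has positive measure.
Fix this $n$.
A Borel coloring gives a subset $Z\subseteq Z_n$ of positive measure whose edges are at distance more than $2n+2$ from one another.
Choose the moves in a Borel way and set
\[
g^\pm=\sum_{e\in Z}g_e^\pm,\qquad h=\sum_{e\in Z}h_e,\qquad \varepsilon=\frac1{n(n+1)},\qquad f^\pm=f+\varepsilon g^\pm.
\]
The summands have disjoint supports.
Hence $h=1$ on $Z$ and $f^\pm\ge\frac n{n+1}f$.
In particular, $f^\pm$ is a fractional orientation, and it induces $x\pm\varepsilon h$.

Let $S$ be finite.
If $\tau(S)<1/n$, then $h(E[S])=0$, and \eqref{eq:out} gives $\out_{f^\pm}(S)=\out_f(S)\ge1$.
If $\tau(S)\ge1/n$, then
\[
\out_{f^\pm}(S)\ge\frac n{n+1}\out_f(S)\ge\frac n{n+1}\Big(1+\frac1n\Big)=1.
\]
By Proposition~\ref{prop:feas}, both $x+\varepsilon h$ and $x-\varepsilon h$ are feasible.
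So $x$ is not extreme.

Every extreme point of $\mathcal P$ is therefore an indicator $\one_F$.
Feasibility gives $\eta(F)\le\rho(F)\le\eta(F)$, so $F$ is a hyperfinite forest by (H).
Conversely, the indicator of a hyperfinite forest $F$ is feasible by (H), and it is the unique maximizer of $y\mapsto\int(2\one_F-1)y\,d\eta$ among functions with values in $[0,1]$.
It is thus exposed.
Finally, $\mathcal B$ is a face of $\mathcal P$, so its extreme points are the extreme points of $\mathcal P$ that it contains.
By (H), these are the essentially spanning ones.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:mix}}

\begin{proof}
The set $\mathcal P$ is convex, closed and bounded in the separable space $L^2(\eta)$, so it is compact and metrizable in the weak topology.
By Choquet's theorem, each of its points is the barycenter of a probability measure on its extreme points.
Theorem~\ref{thm:ext} identifies these as hyperfinite forests.
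The converse follows from $\eta(F\cap X)\le\rho(X)$.
If $x\in\mathcal B$, then taking $X=E$ forces $\eta(F)=\rho(E)$ for $\nu$-almost every $F$.
\end{proof}

\subsection{Decomposability}

\subsubsection{Preliminaries}

Assume Conditions (A)--(C), and put
\[
L(n)=2+k^2\sum_{m=1}^n\frac1{\varphi(m)}.
\]
Given disjoint forests $F_1,\dots,F_k$, the \textbf{color} of an edge of $F_i$ is $i$.
All other edges are \textbf{uncovered}.
An edge is \textbf{recolored} when its color changes or it becomes covered.

\begin{lemma}[Short augmenting paths]\label{lm:aug}
Let $B$ be a finite set of vertices, let $F_1,\dots,F_k\subseteq E[B]$ be disjoint forests, and let $e\in E[B]$ be uncovered.
By recoloring at most $L(|B|)-1$ edges, we can obtain disjoint forests with union $F_1\cup\dots\cup F_k\cup\{e\}$.
In one color, two components are merged.
All other components, in all colors, keep their vertex sets.
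\end{lemma}

\begin{proof}
Call an edge \emph{free} if its ends lie in different components of some $F_i$.
If $a$ is not free, let $P_i(a)$ be the path in $F_i$ between its ends.
Set $A_0=\{e\}$.
As long as $A_j$ contains no free edge, let
\[
A_{j+1}=A_j\cup\bigcup_{a\in A_j}\bigcup_{i=1}^kP_i(a).
\]
Each $A_j$ is connected; let $S_j\subseteq B$ be its vertex set.

\textit{Step 1: the search ends quickly.}
For every $i$, the set $A_{j+1}\cap F_i$ connects all vertices of $S_j$, so it has at least $|S_j|-1$ edges.
Counting $e$ as well, we get $|E[S_{j+1}]|\ge k(|S_j|-1)+1$.
Therefore
\[
k\big(|S_{j+1}|-|S_j|\big)\ge s(S_{j+1})-k+1\ge\frac{s(S_{j+1})}k\ge\frac{\varphi(|S_{j+1}|)}k,
\]
where the second inequality uses (A) and the third uses (C).
Since $\varphi$ is nondecreasing, the sum of $1/\varphi(m)$ over $|S_j|<m\le|S_{j+1}|$ is at least $1/k^2$.
So the search reaches a set $A_\ell$ containing a free edge, with $\ell\le L(|B|)-2$.

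\textit{Step 2: the exchange.}
Let $a_\ell\in A_\ell$ be free.
Tracing the search backward gives edges $e=a_0,a_1,\dots,a_\ell$ with
\[
a_j\in A_j\setminus A_{j-1},\qquad a_j\in P_{i_j}(a_{j-1})\qquad(1\le j\le\ell),
\]
where $i_j$ is the color of $a_j$.
For $j=\ell,\dots,1$, in this order, replace $a_j$ by $a_{j-1}$ in $F_{i_j}$.
When step $j$ is performed, the path $P_{i_j}(a_{j-1})\subseteq A_j$ is still intact, because only edges outside $A_j$ have been removed.
Each step thus preserves acyclicity and the vertex sets of the components.
Finally, add $a_\ell$ to a forest in which it joins two components.
Exactly the edges $a_0,\dots,a_\ell$ may have been recolored.
\end{proof}

A \textbf{state} consists of disjoint Borel forests $F_1,\dots,F_k$ with finite components and two Borel maps on the set $U$ of uncovered edges.
They assign to each $e\in U$ a \textbf{label} $c(e)\in\{1,\dots,k\}$ and an \textbf{anchor} $t(e)$, which is one of its ends.
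We require that each component of $(V,F_i)$ contain $t(e)$ for at most one $e\in U$ with label $i$.
The \textbf{home} $B(e)$ is the vertex set of the component of $t(e)$ in $(V,F_{c(e)})$.

\begin{lemma}[Parallel repair]\label{lm:round}
In a given state, let $X\subseteq U$ be a Borel set of edges with a common label.
Suppose that their homes have at most $N$ vertices and that no edge of $G$ joins two of these homes.
Then there is a state with uncovered set $U\setminus X$, obtained by recoloring a set of measure at most $L(N)\eta(X)$.
\end{lemma}

\begin{proof}
We may assume that the common label is $1$.
Call the homes of the edges of $X$ \emph{selected}.

\textit{Step 1: cells.}
Root each tree of $F_i$ at its anchor with label $i$ if it has one, and at any vertex otherwise, in a Borel way.
The \emph{$i$-cells} are the components of $(B,F_i\cap E[B])$ for the selected homes $B$, together with all remaining vertices as singletons.
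The \emph{depth} of a cell is its distance in $F_i$ from the root.
A cell of positive depth has an \emph{exit}, namely the edge by which the path to the root leaves it.
The following properties hold for each $i$.
\begin{itemize}
\item[(a)] $F_i$ consists of a spanning tree of each cell and at most one exit per cell.
\item[(b)] Every exit leads to a cell of strictly smaller depth.
\item[(c)] A cell contains the anchor of at most one uncovered edge with label $i$, and of none if it has an exit.
\end{itemize}
The exit of a cell inside a selected home leaves that home.
Each selected home is a single $1$-cell with no exit, and no exit of color $1$ leads into it.

\textit{Step 2: the repair.}
For each $e\in X$, do the following at $B=B(e)$.

If the other end of $e$ lies outside $B$, add $e$ to $F_1$ as the exit of $B$.

Otherwise, apply Lemma~\ref{lm:aug} to $e$ and the forests $F_i\cap E[B]$.
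This covers $e$ and merges two $i$-cells $K,K'\subseteq B$.
Here $i\ne1$, because $B$ is already connected in color $1$.
Name the two cells so that the depth of $K'$ is at most that of $K$.
The merged cell inherits the depth of $K'$, and also its exit or anchor if it has one.
If $K$ has an exit, move that edge from $F_i$ to $F_1$ and make it the exit of $B$.
If $K$ contains the anchor of an uncovered edge with label $i$, change that label to $1$.
By (c), at most one of these two situations occurs.

Each repair recolors at most $L(N)$ edges, all incident to $B$.
Different repairs involve disjoint sets of edges, so they can be performed simultaneously.
Mass transport gives the bound on the measure of the recolored set.

\textit{Step 3: the result is a state.}
Property (a) is preserved by construction.
Property (c) is preserved too: a merged cell keeps only the data of $K'$, while $B$ loses the anchor of $e$ and gains at most one exit or one anchor.

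For $i\ne1$, property (b) is preserved because merging never increases a depth, and every surviving exit belongs to a cell whose depth is unchanged.
For $i=1$, the new exits lead to vertices outside all selected homes.
Hence still no exit leads into a selected home, and we restore (b) by giving each such home a depth larger than that of the cell its exit leads to.

By (a) and (b), each new $F_i$ is acyclic, and following exits from any cell leads after finitely many steps to a cell without an exit.
Each component contains exactly one such cell.
By (M), almost every component is therefore finite.
By (c), each component contains the anchor of at most one uncovered edge with label $i$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:dec}}

\begin{proof}
Start with all forests empty.
Use the orientation in (B): anchor each edge at its tail, and give distinct labels to the edges with a common tail.
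This is a state.

In any state, each vertex lies in at most $k$ of the homes $B(e)$, counted with multiplicity.
Mass transport gives
\begin{equation}\label{eq:homes}
\int_U|B(e)|\,d\eta(e)\le k.
\end{equation}

We proceed in phases $n=0,1,2,\dots$, with $N_n=k2^{n+1}$.
Suppose that $\eta(U)\ge2^{-n}$.
By \eqref{eq:homes}, the uncovered edges whose homes have at most $N_n$ vertices have measure at least $2^{-n-1}$.
Each of these homes is adjacent to at most $DN_n$ other homes with the same label.
A Borel coloring thus gives a set $X$ as in Lemma~\ref{lm:round}, with $N=N_n$ and
\[
\eta(X)\ge\frac{2^{-n-1}}{k(DN_n+1)}.
\]
Phase $n$ consists of applying the lemma to such sets until $\eta(U)<2^{-n}$.
This takes finitely many rounds.

The sets $X$ used in different rounds are disjoint.
Those used in phase $0$ have total measure at most $\eta(E)\le k$, and those used in phase $n\ge1$ have total measure at most $2^{1-n}$.
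The sum of $2^{1-n}$ over all $n$ with $N_n\ge m$ is at most $8k/m$.
Summed over all rounds, the measures of the recolored sets are therefore at most
\[
kL(N_0)+\sum_{n\ge1}2^{1-n}L(N_n)\le kL(N_0)+4+8k^3\sum_{m\ge1}\frac1{m\,\varphi(m)}<\infty.
\]
By the Borel--Cantelli lemma, almost every edge is recolored only finitely often.
The uncovered sets decrease to a null set, so almost every edge has a final color.
Let $T_i$ be the set of edges with final color $i$, and let $F_i^n$ be the $i$th forest after phase $n$.

A cycle in $T_i$ would lie in $F_i^n$ for large $n$, so $T_i$ is acyclic.
The set $T_i\cap F_i^n$ has finite components, and $\eta(T_i\setminus F_i^n)\to0$.
Hence $T_i$ is hyperfinite.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:reg}}

We use the following published results.
\begin{itemize}
\item[(O1)] Every hyperfinite one-ended $2k$-regular graphing has a measurable orientation with all outdegrees equal to $k$ \citep[Section~3]{bks}.
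\item[(O2)] Every nonamenable unimodular transitive graph of degree $2k$ has such an orientation as a factor of iid \citep{bht}.
\item[(O3)] Every amenable one-ended unimodular transitive graph has a one-ended spanning tree as a factor of iid \citep{timar}.
\item[(I1)] In an infinite connected locally finite transitive graph that is not two-ended, balls of radius $r$ have at least $cr^2$ vertices, for some $c>0$.
This is a consequence of the structure theory of transitive graphs of polynomial growth \citep{trofimov,tt}.
\item[(I2)] In an infinite connected unimodular transitive graph, every finite $S$ satisfies $|\partial S|\ge|S|/(2R)$, where $R$ is the least radius of a ball with at least $2|S|$ vertices \citep{csc,lms}.
\end{itemize}

\begin{proof}
\textit{Part (i).}
Since $s(S)=|\partial S|/2$, Conditions (A) and (C) hold, the latter with $\varphi/2$.
Condition (B) is (O1).
Theorem~\ref{thm:dec} gives hyperfinite forests $T_1,\dots,T_k$ with $\sum_i\eta(T_i)=\eta(E)=k$.
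By (H), $\eta(T_i)=\rho(T_i)\le1$, so $\rho(T_i)=1$ for every $i$.
Thus almost every tree of $T_i$ is infinite.

\textit{Part (ii).}
Let $G$ be the Bernoulli graphing of $\Gamma$.
Its vertices are the isomorphism classes of rooted copies of $\Gamma$ with independent uniform labels, and its edges move the root to a neighbor.
By unimodularity it is a graphing.
Almost every component is isomorphic to $\Gamma$, and Borel edge colorings of $G$ give factors of iid on $\Gamma$ \citep[Chapter~18]{lovasz12}.

Condition (A) is the edge-connectivity bound of \citet{mader}, whose short proof we recall.
Among the finite sets minimizing $|\partial S|$, choose one of least size.
If an automorphic image $S'$ meets $S$, submodularity of $|\partial\cdot|$ shows that $S\cap S'$ is also a minimizer, so $S'=S$.
The stabilizer of $S$ is therefore transitive on $S$, and all vertices of $S$ have the same number $b$ of neighbors outside it.
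Here $1\le b\le2k$ and $|S|\ge2k-b+1$.
Hence $|\partial S|=b|S|\ge b(2k-b+1)\ge2k$.

By (I1) and (I2), $|\partial S|\ge c'|S|^{1/2}$ for some $c'>0$, which gives Condition (C).

If $\Gamma$ is nonamenable, Condition (B) is (O2).
If $\Gamma$ is amenable, it cannot have infinitely many ends, so it is one-ended.
By (O3), the components of $G$ are then spanned by one-ended Borel trees.
So $G$ is hyperfinite, and Condition (B) follows from (O1).

Theorem~\ref{thm:dec} now applies.
As in part (i), almost all trees of the resulting forests are infinite, and by (H) they have at most two ends.
\end{proof}

\end{document}
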